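\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\let\phi\varphi
\newcommand{\conj}{{\textstyle\bigwedge}}
\newcommand{\disj}{{\textstyle\bigvee}}
\newcommand{\To}{\Rightarrow}
\newcommand{\kmu}{\mathsf{K}\mu}
\newcommand{\kmui}{\mathsf{cK}\mu}
\newcommand{\cmu}{\mathsf{C}\mu}
\newcommand{\cmui}{\mathsf{cC}\mu}
\newcommand{\val}[1]{\lVert#1\rVert}
\newcommand{\comp}[1]{\langle#1\rangle}
\newcommand{\Lit}{\mathsf{Lit}}
\newcommand{\rL}[1]{({#1}\mathsf{L})}
\newcommand{\rR}[1]{({#1}\mathsf{R})}
\newcommand{\ind}{\mathsf{ind}}

\title{Completeness for $\boldsymbol\mu$ by Tokens}
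\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof that Kozen's axiomatisation of the modal $\mu$-calculus is complete.
It rests on a game whose winning strategies translate directly into finite proofs, however many tokens they use.
The same argument covers cyclic proofs and the constructive fragments of both calculi.
\end{abstract}

%----------------------------------------
\section{Introduction}
%----------------------------------------

There are two ways to reason about an inductive definition.
One can exhibit an invariant, or one can unfold the definition indefinitely and argue that an infinite descent results.
Arguments of the second kind are close to the semantics and comparatively easy to find, but a finitary calculus accepts only the first.
A completeness proof for such a calculus must therefore explain where the invariants come from.

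For the \emph{modal $\mu$-calculus} the explanation has always been long.
Kozen~\cite{Koz83} proposed the axioms and proved them complete for aconjunctive formulas.
Walukiewicz~\cite{Wal00} settled the general case by combining thin refutations, a consequence relation between tableaux, and the disjunctive normal form of~\cite{JW95}.
Enqvist, Seifan and Venema~\cite{ESV18} recast that proof in terms of modal automata.
A cut-free route~\cite{AL17} turned out to pass through an incomplete calculus~\cite{Klo23}.
Afshari, Leigh and Men\'endez Turata~\cite{ALM25} replaced tableau consequence by constructive illfounded proofs, for which they establish admissibility of cut, two normal form theorems, and translations into cyclic and then finitary proofs.
Most recently Tamura~\cite{Tam26} gave a reconstruction of Walukiewicz' argument which is more modular though, by the author's account, no shorter.

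This article gives a short proof of the three concluding results of~\cite{ALM25}.
The finitary calculus $\kmu$ and the cyclic calculus $\cmu$ are complete.
Their constructive fragments refute every unsatisfiable formula.
And these fragments prove every sequent that has a constructive illfounded proof.
We assume only three textbook facts, none of which concerns provability: the game semantics, determinisation of B\"uchi word automata, and determinacy of finite parity games.

The proof has two ingredients.
The first is a game in which Prover moves and copies \emph{tokens} on formulas, and wins an infinite play if a single token witnesses an infinite descent.
A priority argument turns any winning strategy into a finite proof.
The formulas are arbitrary, the strategy need not be regular, and the number of tokens may grow without bound.
The second ingredient uses this freedom to show that every formula provably implies a \emph{companion} read off a deterministic automaton.
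We present the formula as a list of equations and add them one at a time.
Whenever the new variable is met, Prover starts another token.
Since he never has to merge or retire tokens, the strategy takes only a few lines, and it is the same for both quantifiers.
No use is made of guardedness, the cover modality, aconjunctivity, tableau consequence or cut elimination.
Nor do we need to know that a formula is equivalent to its companion.

Much of the plan is inherited.
Proving that each formula implies a determinised version of itself, with that version as the invariant in the $\mu$-case, is Walukiewicz' idea, and our companions take the place of his disjunctive formulas.
Determinisation is treated as a black box in~\cite{ESV18,Tam26}, and both works resolve conflicts between overlapping runs in favour of the oldest, as we do.
Recording contexts inside fixed points and ordering the records by priority goes back to~\cite{Koz83,Wal00}; our notation for the records follows~\cite{AL17,ALM25}.
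That intuitionistic sequents suffice is the insight of~\cite{ALM25}.
The winning condition resembles that of explorable automata~\cite{HIK24}.
What we add is the translation for unrestricted token strategies (Theorem~\ref{t-token}) and the uniform induction step that it permits (Lemma~\ref{l-step}).

\subsection*{Outline of paper}

Sections~\ref{s-syntax} and~\ref{s-finitary} recall the logic and the finitary calculus.
The two ingredients are the subject of Sections~\ref{s-game} and~\ref{s-companions}.
Section~\ref{s-completeness} deduces completeness of the finitary calculus, and then extends the argument to cyclic and illfounded proofs, which play no role until then.

%----------------------------------------
\section{Modal \texorpdfstring{$\boldsymbol\mu$}{mu}-Calculus: Formulas and Systems}
\label{s-syntax}
%----------------------------------------

We use the syntax of~\cite{ALM25}. \emph{Formulas} are given by
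\[
  \alpha ::= x \mid \lnot x \mid \Box\alpha \mid \Diamond\alpha \mid \conj\Gamma \mid \disj\Gamma \mid \mu\phi \mid \nu\phi ,
\]
where $\Gamma$ is a finite set of formulas and $\phi$ is a \emph{predicate}, an expression $\lambda x.\alpha$ with no free occurrence of $\lnot x$ in $\alpha$.
The formulas $x$ and $\lnot x$ are \emph{literals}, and $\bot$ is $\disj\emptyset$.
We write $\sigma$ for either quantifier and $\sigma x.\alpha$ for $\sigma(\lambda x.\alpha)$, and we rename bound variables freely.
The De Morgan dual of $\alpha$ is $\alpha^\bot$.
The substitution $\alpha[\beta/x]$ puts $\beta$ for $x$ and $\beta^\bot$ for $\lnot x$, and $(\lambda x.\alpha)\beta$ means $\alpha[\beta/x]$.

\subsection{Systems and threads}

It is convenient to list the quantifiers of a formula as equations.

\begin{definition}[System]
A \emph{system} $E$ is a list of equations $x_1=_{\sigma_1}f_1,\ \dotsc,\ x_n=_{\sigma_n}f_n$.
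The $x_i$ are distinct and are called the \emph{defined} variables.
Each $f_i$ is a \emph{term}, that is, a quantifier-free formula containing none of $\lnot x_1,\dotsc,\lnot x_n$.
A \emph{literal of $E$} is a term that is a literal but not a defined variable.

The \emph{successors} of $\conj\Gamma$ and $\disj\Gamma$ are the members of $\Gamma$; the successor of $\Box t$ and of $\Diamond t$ is $t$; and the successor of $x_i$ is $f_i$.
A \emph{thread} is an infinite sequence of terms, each followed by one of its successors.
It is a \emph{$\sigma_i$-thread} if $i$ is greatest such that $x_i$ occurs in it infinitely often.
\end{definition}

A system is solved by eliminating its variables in turn, as in~\cite{AN01}. For a term $t$ put
\[
  \val{t}_0=t,\qquad
  \val{t}_i=\val{t}_{i-1}[\sigma_i x_i.g_i/x_i]
  \quad\text{where } g_i=\val{f_i}_{i-1}.
\]
None of $x_1,\dotsc,x_i$ is free in $\val t_i$. The \emph{value} of $t$ is the formula $\val t=\val t_n$.

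Every formula $\alpha$ is a value.
Rename its bound variables apart from one another and from the free ones, and list its quantified subformulas $\sigma_i x_i.\beta_i$ with inner ones before outer ones.
Let $\beta^\circ$ result from $\beta$ by replacing each maximal quantified subformula by the variable it binds.
The \emph{system of $\alpha$} has the equations $x_i=_{\sigma_i}\beta_i^\circ$.
By induction $g_i=\beta_i$, and so $\val{\alpha^\circ}=\alpha$.

\subsection{Semantics, automata and games}

Formulas are interpreted as usual in trees whose vertices are labelled by sets of variables.
A formula is \emph{valid} if it is true at the root of every tree and \emph{satisfiable} if it is true at the root of some tree.

Given a system $E$ and a tree, a \emph{verification} is a directed graph on a set of pairs $(t,v)$, with $t$ a term and $v$ a vertex of the tree, subject to the following conditions.
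If $t$ is a literal of $E$, it is true at $v$.
If $t$ is a conjunction or a defined variable, $(t,v)$ has an edge to $(u,v)$ for every successor $u$ of $t$; if $t$ is a disjunction, for one successor.
If $t=\Box u$, there is an edge to $(u,w)$ for every child $w$ of $v$; if $t=\Diamond u$, for one child.
There are no other edges, and the terms along an infinite path never form a $\mu$-thread.

The next three theorems are all that we import; see~\cite{GTW02} for a textbook account.

\begin{theorem}[Streett and Emerson~\cite{SE89}]\label{t-verif}
If $(\alpha^\circ,v)$ belongs to a verification for the system of $\alpha$, then $\alpha$ is true at $v$.
\end{theorem}

\begin{theorem}[McNaughton~\cite{McN66}, in parity form]\label{t-det}
Let $L$ be the language of a nondeterministic B\"uchi automaton.
There is a deterministic finite automaton, with a natural number called the priority attached to each state, such that an infinite word is in $L$ iff the greatest priority occurring infinitely often in its run is odd.
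\end{theorem}

\begin{theorem}[Determinacy; see~\cite{EJ91}]\label{t-parity}
From each position of a finite parity game, one of the two players has a winning strategy.
\end{theorem}

%----------------------------------------
\section{Finitary Proofs}
\label{s-finitary}
%----------------------------------------

The calculus $\kmu$ of~\cite{ALM25} is Kozen's axiomatisation in sequent form.
It consists of exchange, contraction, weakening and the rules in Figure~\ref{f-rules}.
We leave the first three implicit and treat the two sides of a sequent as sets.
The rules are closed under \emph{mirroring}, which takes $\Phi\To\Psi$ to $\Psi^\bot\To\Phi^\bot$.

\begin{figure}[t]
\small
\begin{gather*}
\alpha\To\alpha
\qquad
\alpha,\alpha^\bot\To{}
\qquad
{}\To\alpha^\bot,\alpha
\qquad
\frac{\Phi\To\Psi,\alpha\qquad\alpha,\Phi'\To\Psi'}{\Phi,\Phi'\To\Psi,\Psi'}\,(\mathsf{cut})
\\[1ex]
\frac{\gamma,\Phi\To\Psi\quad\text{for some }\gamma\in\Gamma}{\conj\Gamma,\Phi\To\Psi}\,\rL\conj
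\qquad
\frac{\Phi\To\Psi,\gamma\quad\text{for some }\gamma\in\Gamma}{\Phi\To\Psi,\disj\Gamma}\,\rR\disj
\\[1ex]
\frac{\gamma,\Phi\To\Psi\quad\text{for all }\gamma\in\Gamma}{\disj\Gamma,\Phi\To\Psi}\,\rL\disj
\qquad
\frac{\Phi\To\Psi,\gamma\quad\text{for all }\gamma\in\Gamma}{\Phi\To\Psi,\conj\Gamma}\,\rR\conj
\\[1ex]
\frac{\alpha,\Phi\To\Psi}{\Diamond\alpha,\Box\Phi\To\Diamond\Psi}\,\rL\Diamond
\qquad
\frac{\Phi\To\Psi,\alpha}{\Box\Phi\To\Diamond\Psi,\Box\alpha}\,\rR\Box
\\[1ex]
\frac{\phi(\sigma\phi),\Phi\To\Psi}{\sigma\phi,\Phi\To\Psi}\,\rL\sigma
\qquad
\frac{\Phi\To\Psi,\phi(\sigma\phi)}{\Phi\To\Psi,\sigma\phi}\,\rR\sigma
\\[1ex]
\frac{\phi\bigl(\disj(\Phi^\bot\cup\Psi)\bigr),\Phi\To\Psi}{\mu\phi,\Phi\To\Psi}\,\rL\ind
\qquad
\frac{\Phi\To\Psi,\phi\bigl(\conj(\Phi\cup\Psi^\bot)\bigr)}{\Phi\To\Psi,\nu\phi}\,\rR\ind
\end{gather*}
\caption{Identity axioms and rules of $\kmu$.}
\label{f-rules}
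\end{figure}

The \emph{constructive fragment} $\kmui$ allows only sequents with at most one formula on the right.
We work in this fragment and write $\Phi\vdash\Psi$ for provability in it.
This section collects some standard derived rules.

\begin{proposition}\label{p-basic}\leavevmode
\begin{enumerate}
\item (Substitution) If $\alpha\vdash\beta$ then $\alpha[\gamma/x]\vdash\beta[\gamma/x]$.
\item (Monotonicity) If $\alpha\vdash\beta$ then $\phi\alpha\vdash\phi\beta$.
\item (Park's rules) If $\phi\beta\vdash\beta$ then $\mu\phi\vdash\beta$. If $\alpha\vdash\phi\alpha$ then $\alpha\vdash\nu\phi$.
\end{enumerate}
\end{proposition}
\begin{proof}
All rules are closed under substitution.
Monotonicity is proved for several variables at once, by induction on the formula.
For a $\mu$-formula let $\eta=\mu y.\gamma(\vec\beta,y)$.
As $\disj\{\eta\}\vdash\eta$, the induction hypothesis gives $\gamma(\vec\alpha,\disj\{\eta\})\vdash\gamma(\vec\beta,\eta)\vdash\eta$, and $\rL\ind$ applies.
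The $\nu$-case is the mirror image and the others are immediate.
Park's rules follow from monotonicity and the induction rules.
\end{proof}

For a finite sequence of formulas $a=\gamma_1\dotsm\gamma_r$ and a fresh variable $x$, define
\[
  \mu^a\phi=\mu x.\,\gamma_r\wedge(\dotsb\wedge(\gamma_1\wedge\phi x)),
  \qquad
  \nu^a\phi=\nu x.\,\gamma_r\vee(\dotsb\vee(\gamma_1\vee\phi x)).
\]
If $a$ is empty, $\sigma^a\phi$ is $\sigma\phi$.
The next lemma is a form of Kozen's context rule~\cite{Koz83,AL17}.
It says that on unfolding a fixed point we may record the side formulas, and that we are done if they ever return.

\begin{lemma}\label{l-context}
Let $\iota=\disj(\Phi^\bot\cup\Psi)$ and $\kappa=\conj\Phi$, where $\Psi$ has at most one member.
\begin{enumerate}
\item $\mu^a\phi\vdash\mu\phi$ and $\nu\phi\vdash\nu^a\phi$.
\item If $\phi(\mu^{a\iota}\phi),\Phi\vdash\Psi$ then $\mu^a\phi,\Phi\vdash\Psi$. If $\Phi\vdash\phi(\nu^{a\kappa}\phi)$ then $\Phi\vdash\nu^a\phi$.
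\item If $\iota$ occurs in $a$ then $\mu^a\phi,\Phi\vdash\Psi$. If $\kappa$ occurs in $a$ then $\Phi\vdash\nu^a\phi$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part 1 follows from Park's rules.
Part 3 follows by unfolding, since $\iota,\Phi\vdash\Psi$ and $\Phi\vdash\kappa$.

For part 2 write $\mu^a\phi=\mu\psi$ and put $\eta=\mu^{a\iota}\phi=\mu x.\,\iota\wedge\psi x$.
As $\psi\eta\vdash\phi\eta$, we have $\psi\eta,\Phi\vdash\Psi$.
Let $\delta=\disj(\Phi^\bot\cup\{\kappa\})$, so that $\Phi\vdash\delta$ and $\delta^\bot\vdash\emptyset$.
By cases on $\delta$ we get $\psi\eta,\delta\vdash\iota$, and hence $\psi\eta,\delta\vdash\eta$.
Monotonicity gives $\psi(\delta^\bot\vee\eta),\delta\vdash\eta$, so $\mu\psi,\delta\vdash\eta$ by $\rL\ind$.
Thus $\mu\psi,\Phi\vdash\eta$, while $\eta,\Phi\vdash\Psi$ by part 3.

Similarly, write $\nu^a\phi=\nu\psi$ and put $\eta=\nu^{a\kappa}\phi=\nu x.\,\kappa\vee\psi x$.
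The hypothesis gives $\kappa\vdash\psi\eta$, so $\eta\vdash\psi\eta$.
Then $\Phi\vdash\eta\vdash\nu\psi$ by part 3 and Park's rule.
\end{proof}

%----------------------------------------
\section{The Token Game}
\label{s-game}
%----------------------------------------

We now introduce a way of establishing provability that involves no invariants.

\begin{definition}[Token game]
The \emph{token game} of a system $E$ is played by Prover (he) and Opponent (she).
A position consists of finitely many \emph{left} tokens and at most one \emph{right} token, each lying on a term.
We display it as a sequent of terms.
Several tokens may share a term.
At each turn Prover does one of the following.
\begin{description}
\item[Copy.] Put a new left token on a term occupied by a left token.
\item[Discard.] Remove a token.
\item[Advance.] Have one token move from a conjunction, disjunction or defined variable to a successor.
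Opponent chooses the successor for a left token on a disjunction or a right token on a conjunction. Otherwise Prover chooses.
\item[Modal move.] In a position $\Diamond t,\Box\Phi\To\Diamond\Psi$ (with a single left token on $\Diamond t$, and $\Psi$ possibly empty) or $\Box\Phi\To\Box t$, move every token to its successor.
\item[Claim.] Win the play, if the position contains $p\To p$ or $p,p^\bot\To{}$ for a literal $p$ of $E$.
\end{description}
A player who cannot move loses.
Prover wins an infinite play iff some left token travels along a $\mu$-thread or the right token travels along a $\nu$-thread.
\end{definition}

A thread that passes from a token to a copy infinitely often does not count for Prover.
This is what distinguishes a winning strategy from an illfounded proof in the sense of~\cite{NW96,ALM25}.

\begin{theorem}\label{t-token}
If Prover has a winning strategy from $\Phi_0\To\Psi_0$, then $\val{\Phi_0}\vdash\val{\Psi_0}$.
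\end{theorem}

The proof labels the tree of plays with sequents, recording contexts by Lemma~\ref{l-context}.
Contexts contain earlier records, so they need not repeat.
We force a repetition by keeping the records in a queue and erasing those of lower priority.

\begin{proof}
\emph{Registers.}
Give each token $\tau$ registers $(\tau,1),\dotsc,(\tau,n)$.
Each holds a finite sequence of formulas in which no defined variable is free.
A token on $t$ whose registers hold $c=(c_1,\dotsc,c_n)$ \emph{stands for} the formula
\[
  t^c=t\,[\sigma_1^{c_1}x_1.g_1/x_1]\dotsm[\sigma_n^{c_n}x_n.g_n/x_n].
\]
In this way a position, together with the contents of its registers, stands for a sequent.
We need two properties of this notation.
\begin{enumerate}
\item[(a)] The map $t\mapsto t^c$ fixes the literals of $E$ and commutes with connectives and modalities.
No defined variable is free in $t^c$, and $t^c=\val t$ if all $c_i$ are empty.
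\item[(b)] For each $i$ we have $x_i^c=\sigma_i^{c_i}\phi$ and $t^c=\chi(x_i^c)$, for predicates $\phi$ and $\chi$ that do not depend on $c_i$.
If $t=f_i$ and $c_1,\dotsc,c_{i-1}$ are empty, then $\chi=\phi$.
\end{enumerate}
The first is clear.
For the second, let $t'$ be the result of applying the first $i-1$ substitutions to $t$, and let $\theta$ be the composite of those after the $i$th.
Since $\theta$ neither replaces nor introduces $x_i$, we can take $\phi=\lambda x_i.\,g_i\theta$ and $\chi=\lambda x_i.\,t'\theta$.
In the special case mentioned, $t'=g_i$.

Call a change of sequent \emph{safe} if provability of the new sequent implies that of the old.
Emptying a register is safe by (b), monotonicity and Lemma~\ref{l-context}(1).

\medskip\noindent\emph{Construction.}
Consider the tree of plays that follow Prover's strategy.
Along each play, keep the registers of all current tokens in a single queue.
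Initially they are empty and in any order.
The registers of a new copy are empty and join at the back; those of a discarded token leave.
Copying and discarding are then safe.
By (a), a claim corresponds to an identity axiom, and a modal move or an advance from a connective to the matching rule, with a premise for each choice of Opponent.
These moves leave the registers unchanged.

When a token $\tau$ is advanced from $x_i$ to $f_i$, first empty the registers $(\tau,j)$ with $j<i$ and send them to the back.
If $\tau$ is left and $\sigma_i=\nu$, or $\tau$ is right and $\sigma_i=\mu$, then $(\tau,i)$ is never written to, and by (b) the move is an instance of $\rL\nu$ or $\rR\mu$.
Otherwise we say that the register $r=(\tau,i)$ \emph{acts}, and proceed as follows.
\begin{enumerate}
\item Empty every register behind $r$, without moving it.
The sequent now has the form $\mu^a\phi,\Phi\To\Psi$ or $\Phi\To\nu^a\phi$, where $a$ is the content of $r$ and the sets $\Phi$ and $\Psi$ come from the other tokens.
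Call $(\phi,\Phi,\Psi)$ the \emph{context} of the action, with $\Psi=\emptyset$ in the second case.
\item If $r$ has acted in the same context before and has not been emptied since, cut off the play.
\item Otherwise append $\disj(\Phi^\bot\cup\Psi)$, respectively $\conj\Phi$, to $r$ and move $\tau$ to $f_i$.
\end{enumerate}
Step 3 is safe by (b) and Lemma~\ref{l-context}(2).
The sequent at which a play is cut off is provable by Lemma~\ref{l-context}(3).
We obtain a finitely branching tree with root $\val{\Phi_0}\To\val{\Psi_0}$, in which each sequent is provable if all its children are.
By K\"onig's lemma it remains to exclude an infinite branch.

\medskip\noindent\emph{Termination.}
An infinite branch is a play won by Prover.
Let $\tau$ be a token that witnesses this, and let $i$ be greatest such that $\tau$ visits $x_i$ infinitely often.
Then $r_0=(\tau,i)$ acts infinitely often and is sent to the back only finitely often.
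Thereafter the part of the queue up to and including $r_0$ can only lose members, so it is eventually constant.
Let $r$ be the foremost register in this part that acts infinitely often.

From some point on, no register in front of $r$ acts, and neither these registers nor $r$ are sent to the back.
So $r$ is never emptied again, and the registers in front of it keep fixed contents.
Whenever $r$ acts, all registers behind it are emptied.
Hence in the contexts of these actions $\phi$ is fixed, and every member of $\Phi$ and $\Psi$ has the form $t^c$ with $c$ drawn from a fixed finite set.
Only finitely many terms $t$ are reachable from the initial position.
As $\Phi$ and $\Psi$ are \emph{sets}, there are only finitely many such contexts, however many tokens are in play.
One of them repeats, and the branch is cut off, a contradiction.
\end{proof}

%----------------------------------------
\section{Companions}
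\label{s-companions}
%----------------------------------------

Fix a system $E$ with $n$ equations, and a finite set $Q$ of terms that contains the defined variables and is closed under successors.
Let $E_k$ consist of the first $k$ equations.
The value of $t$ in $E_k$ is $\val t_k$, and $x_{k+1},\dotsc,x_n$ are literals of $E_k$.
We construct formulas $\comp t_k$ in which a single token monitors all threads of $E_k$ at once, and prove:

\begin{theorem}\label{t-companion}
$\val t_k\vdash\comp t_k$ for all $k\le n$ and $t\in Q$.
\end{theorem}

\subsection{Construction}

A tile describes the part of a verification that lies over one vertex of a tree.

\begin{definition}[Tile]
A \emph{$k$-tile} is a directed graph $T$ on a subset of $Q$ such that, with respect to $E_k$,
\begin{enumerate}
\item each conjunction and each defined variable in $T$ has edges to all its successors, each disjunction in $T$ has an edge to exactly one successor, and there are no other edges;
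\item no path in $T$ is a $\mu$-thread.
\end{enumerate}
We write $\Lit(T)$ for the set of literals of $E_k$ in $T$.
A \emph{direction} of $T$ is either a term $\Diamond u\in T$ or the symbol $\Box$.
For a direction $d$, put $T/d=\{u\mid \Box u\in T\text{ or }\Diamond u=d\}$.
\end{definition}

A \emph{word} is an infinite sequence $(T_j,d_j)_j$ of $k$-tiles with directions.
Its \emph{graph} is the disjoint union of the $T_j$ with the following further edges: from $\Box u\in T_j$, and from $\Diamond u\in T_j$ if it is $d_j$, to the vertex $u$ of $T_{j+1}$ if there is one.
The word is \emph{bad} if some path in its graph, starting anywhere, is a $\mu$-thread.

Such a path cannot stay in one tile.
So the bad words are recognised by a B\"uchi automaton that waits for a while, guesses an index $i\le k$ with $\sigma_i=\mu$, and then guesses the path one tile at a time, checking that it avoids $x_{i+1},\dotsc,x_k$ and meets $x_i$ infinitely often.
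Let Theorem~\ref{t-det} provide a deterministic automaton for the bad words, with states $M$, initial state $m_0$ and transitions $m\mapsto m\cdot(T,d)$.

\begin{definition}[Companion]
The system $\widehat E_k$ has a fresh variable $y_{m,\Delta}$ for each $m\in M$ and $\Delta\subseteq Q$, with the equation
\[
  y_{m,\Delta}\;=_\sigma\;\bigvee_{T\supseteq\Delta}\ \bigwedge\Bigl(\Lit(T)\cup\bigl\{\triangle_d\;y_{m\cdot(T,d),\,T/d}\bigm| d\text{ a direction of }T\bigr\}\Bigr).
\]
Here $T$ ranges over $k$-tiles; $\triangle_d$ is $\Box$ if $d=\Box$ and $\Diamond$ otherwise; and $\sigma=\mu$ iff $m$ has odd priority.
The equations are listed by non-decreasing priority, and different $k$ use different variables.
We write $y^k_t$ for $y_{m_0,\{t\}}$.
Its value in $\widehat E_k$ is the \emph{companion} $\comp t_k$.
\end{definition}

A token that starts on $y^k_t$ proceeds in \emph{rounds}.
It begins a round on some $y_{m,\Delta}$, and we call $\Delta$ its \emph{load}.
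First a tile $T\supseteq\Delta$ is selected, by Opponent for a left token and by Prover for a right one.
Then the other player selects a member of $\Lit(T)$ or a direction $d$ of $T$.
In the latter case a modal move ends the round, and the new load is $T/d$.
(If a choice of Opponent fits several tiles or directions, fix any one.)
A token that completes infinitely many rounds \emph{spells} a word, and by construction
\begin{equation}\label{e-spell}
  \text{the token travels along a $\mu$-thread iff the word it spells is bad.}
\end{equation}

\subsection{Validation}

Theorem~\ref{t-companion} is proved by induction on $k$, with one strategy for the base and one for the step.

\begin{lemma}\label{l-base}
$t\vdash\comp t_0$ for all $t\in Q$.
\end{lemma}
\begin{proof}
In $\widehat E_0$ each member of $Q$ is its own value, so by Theorem~\ref{t-token} it suffices to win from $t\To y^0_t$.
Prover begins each round with left tokens on the terms in the load $\Delta$ of the right token.
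He copies and advances them, consulting Opponent once for each disjunction reached, until they occupy a $0$-tile $T\supseteq\Delta$.
He selects $T$ for the right token.
If Opponent selects a literal, he claims.
If she selects a direction $d$, he keeps only the left tokens on boxes and, if $d$ is a diamond, one on $d$, and makes the modal move.
Since $E_0$ has no threads, no word is bad, and he wins every infinite play by~\eqref{e-spell}.
\end{proof}

For the step, let $1\le k\le n$ and write $x=_\sigma f$ for the $k$th equation. Put
\[
  \xi=\nu x.\comp f_l,
  \qquad\text{where }
  l=\begin{cases}k-1&\text{if }\sigma=\nu,\\ k&\text{if }\sigma=\mu.\end{cases}
\]
In the second case the quantifier is vacuous, because $x$ does not occur in $\widehat E_k$.

\begin{lemma}\label{l-step}
$\comp t_{k-1}[\xi/x]\vdash\comp t_k$ for all $t\in Q$.
\end{lemma}
\begin{proof}
Form the system consisting of $\widehat E_{k-1}$, then the equation $x=_\nu y^l_f$, then $\widehat E_k$.
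Eliminating the three blocks in turn shows that $y^{k-1}_t$ has value $\comp t_{k-1}[\xi/x]$ and $y^k_t$ has value $\comp t_k$.
By Theorem~\ref{t-token} it suffices to win from $y^{k-1}_t\To y^k_t$.

Prover creates at most one left token in each round and discards none.
The token created in round $j$ has \emph{rank} $j$, and the original left token has rank $\omega$.
He maintains that the load of the right token is contained in the union of the loads of the left tokens.
A round goes as follows.
\begin{enumerate}
\item Prover has Opponent select a tile for every left token.
\item If some token is given a $(k-1)$-tile containing $x$, he copies one such token and advances the copy to the conjunct $x$ and on to $y^l_f$.
He has Opponent select a tile for the copy too. This tile contains $f$.
\item Let the \emph{owner} of a term be the left token of least rank whose tile contains it.
Form a graph $T$ on the union of the selected tiles, giving each term the outgoing edges that it has in its owner's tile.
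If $x$ is owned by a token with a $(k-1)$-tile, in which $x$ has no outgoing edge, add an edge from $x$ to $f$ and call it a \emph{link}; step 2 ensures that $f\in T$.
Prover selects $T$ for the right token.
\item If Opponent selects a literal, Prover advances its owner to that literal and claims.
Suppose she selects a direction $d$.
If $d$ is a diamond, he selects $d$ for the owner of $d$.
He selects $\Box$ for all other left tokens and makes the modal move.
\end{enumerate}
Each $u\in T/d$ is in the new load of the owner of $\Box u$ or of $d$, so the condition on loads is maintained.
We must check that $T$ is a $k$-tile and that Prover wins infinite plays.
Both follow from one observation.

\smallskip\noindent
\emph{Claim. A $\mu$-thread in $T$ has a tail in the tile of a single left token.
Likewise, a $\mu$-thread in the graph of the right token's word has a tail in the graph of a single left token's word.}
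\smallskip

An edge other than a link is also an edge for the owner of its source.
For edges between rounds this holds by step 4, since the owner's next tile contains its new load.
So the rank of the owner does not increase along such edges.
If $\sigma=\nu$, a $\mu$-thread meets $x$ only finitely often, because $x$ is the last defined variable of $E_k$.
If $\sigma=\mu$, only the original token uses $(k-1)$-tiles, so by step 2 a link leads from rank $\omega$ to a finite rank, which can happen only once.
In both cases the thread has a tail without links.
On this tail the rank never increases, so the owner is eventually constant. This proves the claim.

As the selected tiles contain no $\mu$-thread, neither does $T$.
So $T$ is a $k$-tile containing the load of the right token, and step 3 is legal.
In an infinite play, if the right token does not travel along a $\nu$-thread then it spells a bad word.
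By the claim so does some left token, which by~\eqref{e-spell} travels along a $\mu$-thread.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t-companion}]
The case $k=0$ is Lemma~\ref{l-base}.
Let $k\ge1$, and put $g=\val f_{k-1}$ and $\zeta=\sigma x.g$.
The induction hypothesis, substitution and Lemma~\ref{l-step} give
\begin{equation}\label{e-step}
  \val t_{k-1}[\xi/x]\vdash\comp t_{k-1}[\xi/x]\vdash\comp t_k\qquad\text{for all }t\in Q.
\end{equation}
Since $\val t_k=\val t_{k-1}[\zeta/x]$, by monotonicity it remains to show $\zeta\vdash\xi$.
If $\sigma=\mu$, then~\eqref{e-step} for $t=f$ gives $g[\xi/x]\vdash\comp f_k\vdash\xi$.
If $\sigma=\nu$, unfolding and the induction hypothesis give $\zeta\vdash g[\zeta/x]\vdash\comp f_{k-1}[\zeta/x]$.
In either case Park's rule yields $\zeta\vdash\xi$.
\end{proof}

%----------------------------------------
\section{Completeness}
\label{s-completeness}
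%----------------------------------------

It remains to refute the companion of an unsatisfiable formula, and for this one token is enough.

\begin{theorem}\label{t-refute}
If $\alpha$ is unsatisfiable then $\alpha\vdash\emptyset$.
\end{theorem}
\begin{proof}
Apply Section~\ref{s-companions} to the system of $\alpha$, with $t=\alpha^\circ\in Q$.
Theorem~\ref{t-companion} gives $\alpha\vdash\comp t_n$.
Consider the following game on $\widehat E_n$, starting from $y^n_t$.
At $y_{m,\Delta}$ Opponent selects a tile $T\supseteq\Delta$ without complementary literals, Prover selects a diamond $d\in T$, and play continues from $y_{m\cdot(T,d),\,T/d}$.
A player who cannot move loses, and Prover wins an infinite play iff its word is bad.
This is a finite parity game, so Theorem~\ref{t-parity} applies.

A winning strategy for Prover also wins the token game from $y^n_t\To{}$: should Opponent select a tile with complementary literals, he copies his token, advances to the two literals and claims.
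Then $\comp t_n\vdash\emptyset$ by Theorem~\ref{t-token}, as required.

Suppose instead that Opponent has a winning strategy.
Take the tree of all finite sequences $v$ of diamonds that Prover can play against it, and let $T_v$ be her reply to $v$.
Make a variable true at $v$ iff it lies in $\Lit(T_v)$.
On the pairs $(u,v)$ with $u\in T_v$, take the edges of each $T_v$, edges from $(\Box u,v)$ to $(u,vd)$ for every diamond $d\in T_v$, and an edge from $(\Diamond u,v)$ to $(u,vd)$ for $d=\Diamond u$.
An infinite path either ends up in one tile or runs through the graph of a word on which Opponent wins, so it is not a $\mu$-thread.
We have a verification, and $t$ lies in the tile at the root.
By Theorem~\ref{t-verif}, $\alpha$ is satisfiable, a contradiction.
\end{proof}

\begin{corollary}[Completeness of finitary proofs]\label{c-finitary}
If $\alpha$ is valid, then $\kmui$ proves $\alpha^\bot\To\bot$ and $\kmu$ proves ${}\To\alpha$.
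\end{corollary}
\begin{proof}
Theorem~\ref{t-refute} gives a proof of $\alpha^\bot\To{}$. Weaken it for the first claim and mirror it for the second.
\end{proof}

\subsection{Cyclic proofs}

The cyclic calculus $\cmu$ of~\cite{ALM25} records names in place of formulas.
Its sequents have the form $s:\Phi\To\Psi$, where the \emph{control} $s$ is a sequence of distinct \emph{names}, and each $\mu$ in $\Phi$ and each $\nu$ in $\Psi$ is annotated by a subsequence of $s$.
Ordinary formulas and sequents are those with empty annotations and control.
The induction rules, $\rL\mu$ and $\rR\nu$ are replaced by the rule
\[
  \frac{sz:\phi(\mu^{az}\phi),\Phi\To\Psi}{s:\mu^a\phi,\Phi\To\Psi}\,\rL{\mu^z}
\]
and its mirror image $\rR{\nu^z}$.
Identity axioms are restricted to literals and the empty control, and cut to ordinary cut formulas.
The other rules of $\kmu$ are retained and preserve the control.
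There are also \emph{deletion} rules which, read upwards, replace a formula $\chi(\sigma^{az}\phi)$ by $\chi(\sigma^a\phi)$ or drop unused names from the control.

A \emph{cyclic proof} is a finite derivation of an ordinary sequent in which every open leaf is a \emph{bud}.
A bud is a sequent $sz:\mu^{az}\phi,\Phi\To\Psi$ lying above the displayed instance of $\rL{\mu^z}$, with $z$ in every control in between, or the mirror image of this.
The constructive fragment $\cmui$ again allows at most one formula on the right.

\begin{proposition}\label{p-cyclic}
Theorem~\ref{t-token} holds for $\cmui$, with a cut-free proof.
Moreover, $\cmui$ proves $\alpha\To\alpha$ and $\alpha,\alpha^\bot\To{}$ and satisfies Proposition~\ref{p-basic}.
\end{proposition}
\begin{proof}
Repeat the proof of Theorem~\ref{t-token} with names in the registers, reading $\sigma^a$ as an annotated quantifier.
In step 3 of an action, append a fresh name $z$ to the register and to the control; this is $\rL{\mu^z}$ or $\rR{\nu^z}$.
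By (b), the deletion rules can empty a register.
At a claim, weaken to the axiom and delete the control.
If a play is cut off at a left token, its last sequent has the form $szs':\mu^{azb}\phi,\Phi\To\Psi$, where the earlier action in the same context applied $\rL{\mu^z}$ to $s:\mu^a\phi,\Phi\To\Psi$.
Deleting $b$ and $s'$ leaves a bud.
The right token is treated in the same way, and the termination argument is unchanged.

In the system of $\alpha\wedge\alpha^\bot$, Prover wins from $\alpha^\circ\To\alpha^\circ$ and from $\alpha^\circ,(\alpha^\bot)^\circ\To{}$ by repeating each choice of Opponent with the other token.
Indeed, the two tokens reach equal, respectively dual, literals or travel along equal, respectively dual, threads, unless Opponent is stuck first.
This gives cut-free proofs of both identity sequents.
For substitution, substitute throughout a cyclic proof and attach these proofs at the axioms.

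The remaining derivations follow~\cite{ALM25}.
In the cut-free proof of $\phi x\To\phi x$, with $x$ fresh, put $\alpha$ for $x$ on the left and $\beta$ for $x$ on the right.
The result derives $\phi\alpha\To\phi\beta$ from assumptions $\alpha\To\beta$, which gives monotonicity.
Now take $\alpha=\mu^z\phi$ for a fresh name $z$, and prefix $z$ to every control, deleting it again at the remaining axioms.
This derives $z:\phi(\mu^z\phi)\To\phi\beta$ from assumptions $z:\mu^z\phi\To\beta$.
Given a proof of $\phi\beta\To\beta$, we obtain $z:\phi\beta\To\beta$ by deletion, and then $\mu\phi\To\beta$ by cut and $\rL{\mu^z}$.
The assumptions have become buds.
Park's rule for $\nu$ is the mirror image.
\end{proof}

Apart from the facts in Proposition~\ref{p-cyclic}, the proofs of Theorems~\ref{t-companion} and~\ref{t-refute} use only cut and $\rL\nu$.
Both theorems therefore hold for $\cmui$.
As $\cmu$ is closed under mirroring, we obtain:

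\begin{corollary}[Completeness of cyclic proofs]\label{c-cyclic}
If $\alpha$ is valid, then $\cmui$ proves $\alpha^\bot\To\bot$ and $\cmu$ proves ${}\To\alpha$.
\end{corollary}

\subsection{From illfounded to finite proofs}

Consider possibly infinite derivations in the rules of $\kmui$ without cut and induction, with identity axioms for literals only and with explicit structural rules.
Following a formula occurrence of the endsequent up a branch yields a \emph{trace}, the sequence of formulas into which it is successively decomposed.
An infinite trace has type $\sigma$ if the least complex formula occurring in it infinitely often has the form $\sigma\phi$.
Such a derivation is a \emph{constructive co-proof}~\cite{ALM25} if every infinite branch has a trace of type $\mu$ on the left or of type $\nu$ on the right.

The values of the terms on a $\sigma$-thread form a sequence of type $\sigma$.
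To see this, let $i$ be greatest such that $x_i$ occurs infinitely often on the thread.
Every sufficiently late term $t$ leads to $x_i$ by a path in $E_{i-1}$.
Decomposing a formula creates no free variables, so $x_i$ is free in $\val t_{i-1}$, and hence $\val{x_i}$ occurs inside $\val t$.
Thus $\val{x_i}$ is the least complex of the recurring values.

\begin{theorem}\label{t-coproof}
If $\Phi\To\beta$ has a constructive co-proof, then it is provable in both $\cmui$ and $\kmui$.
\end{theorem}
\begin{proof}
Let $E$ be the system of $(\conj\Phi)\wedge\beta$, and let $t=(\conj\Phi)^\circ\in Q$.
By Theorem~\ref{t-companion} both calculi prove $\Phi\To\comp t_n$.
So it suffices to win from $y^n_t\To\beta^\circ$ in the system $E$ followed by $\widehat E_n$.
Neither part mentions the defined variables of the other, so values are unchanged.

Prover climbs the co-proof, labelling each formula occurrence by a term of which it is the value.
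He keeps the right token on the label of the right-hand formula, if there is one, and all labels on the left inside the current tile of the left token.
Opponent is made to select this tile at the start and after each modal move.
The first tile contains $t$, and hence labels for all of $\Phi$.

Left structural rules preserve labels.
At any other non-modal left rule, the label of the principal formula follows an edge of the tile; for $\rL\disj$ the edge determines the premise.
At a non-modal right rule, Prover advances or discards the right token; for $\rR\conj$ Opponent's choice determines the premise.
At $\rL\Diamond$ he selects the label of the principal formula as the direction of the left token, and at $\rR\Box$ he selects $\Box$.
He then makes the modal move, after which the labels on the left lie in the new load.
At an axiom, the literals on the left are conjuncts of the term under the left token, so he can reach them and claim.

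If he climbs for ever, the labels on a trace supplied by the co-proof form a $\nu$-thread on the right or a $\mu$-thread on the left.
The former is travelled by the right token.
The latter cannot stay in one tile, so the left token spells a bad word and travels along a $\mu$-thread by~\eqref{e-spell}.
In both cases Prover wins.
\end{proof}

\end{document}
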